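\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Covolume and Dimension for Arbitrary Locally Compact Groups}
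\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garcia Guinto and Nelson established a covolume scaling formula for Murray--von Neumann dimension, and with it an Atiyah--Schmid formula, for second countable almost unimodular groups. We prove both formulas for every locally compact group. The dimension is attached to a module together with a semi-invariant operator, and it agrees with theirs whenever theirs is defined. We also prove a reciprocity formula for arbitrary closed subgroups, which need not admit an invariant measure on the quotient. Finally, we extend these results to locally compact quantum groups.
\end{abstract}

\maketitle

\section*{Introduction}

For a lattice $\Gamma$ in a locally compact group $G$ and an irreducible square integrable representation $(\pi,\H)$ of $G$, the formula of Atiyah and Schmid \cite{AS77} (see also \cite[Theorem 3.3.2]{GdlHJ89}) reads
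\[
\dim_{L(\Gamma)}\H=d_\pi\,[\mu_G:\mu_\Gamma],
\]
where $d_\pi$ is the formal degree and $[\mu_G:\mu_\Gamma]$ is the covolume. A group with a lattice is unimodular, and both sides depend on this. In general the Plancherel weight $\varphi_G$ on $L(G)$ is not a trace, and the formal degree is an unbounded operator $D$ \cite{DM76}.

Garcia Guinto and Nelson \cite[Theorems C and D]{GGN25} extended the formula to finite covolume subgroups $H$ of a second countable group $G$ that is \emph{almost unimodular}, meaning that the kernel of the modular function $\Delta_G$ is open. They did so by showing that the dimension defined in \cite{GGLN25} is multiplied by the covolume on passing from $G$ to $H$. A projective version under the same hypotheses is in \cite{GG25}. They suggest that second countability may be superfluous. Almost unimodularity, on the other hand, is needed even to define their dimension, and it excludes every non-unimodular connected group. In this article, we remove both hypotheses, as well as all hypotheses on the closed subgroup $H$.

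Let $(\pi,\H)$ be an \emph{$L(G)$-module}, that is, a subrepresentation of a multiple of the left regular representation. A \textbf{density} is a positive operator $A$ on $\H$, possibly unbounded or infinite, such that
\[
\pi(s)A\pi(s)^*=\Delta_G(s)A\qquad s\in G.
\]
We set
\[
\dim_G(\pi,A):=\Tr(A\cdot z),\qquad\text{where $z\geq0$ satisfies }\int_G\pi(s)z\pi(s)^*\,d\mu_G(s)=1.
\]
Such a $z$ exists, and the choice does not matter. For unimodular $G$ and $A=1$ this is the usual dimension. For almost unimodular $G$, each module in the sense of \cite{GGLN25} carries a canonical density for which the two dimensions coincide (see Section~\ref{sec:au}). Our first main result is the scaling formula.

\begin{thmalpha}[{Theorem~\ref{thm:scaling}}]\label{A}
Let $G$ be any locally compact group, and let $H\leq G$ be a closed subgroup such that $G/H$ has a non-zero invariant Radon measure, finite or not. Then for every $L(G)$-module $(\pi,\H)$ and every density $A$ one has
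\[
\dim_H(\pi|_H,A)=[\mu_G:\mu_H]\,\dim_G(\pi,A).
\]
\end{thmalpha}

\noindent The invariant measure is what makes $A$ a density for both groups. If the density is allowed to change, then even this assumption can be dropped.

\begin{thmalpha}[{Theorem~\ref{thm:reciprocity}}]\label{B}
Let $H$ be any closed subgroup of any locally compact group $G$, let $(\pi,\H)$ be an $L(G)$-module, and let $A$ be a density for $\pi|_H$. For a continuous function $\beta\geq0$ on $G$ with $\int_H\beta(st)\,d\mu_H(t)\equiv1$, put
\[
A^G:=\int_G\beta(s)\Delta_G(s)^{-1}\pi(s)A\pi(s)^*\,d\mu_G(s).
\]
Then $A^G$ is a density for $\pi$ that does not depend on $\beta$, and $\dim_H(\pi|_H,A)=\dim_G(\pi,A^G)$.
\end{thmalpha}

\noindent In Theorem~\ref{thm:au} we deduce \cite[Theorem C]{GGN25}, in its original formulation, without second countability. The Atiyah--Schmid formula takes the following form.

\begin{thmalpha}[{Theorem~\ref{thm:AS}}]\label{C}
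Let $(\pi,\H)$ be an irreducible square integrable representation of any locally compact group $G$, with formal degree operator $D$. For every closed subgroup $H$ and every density $A$ for $\pi|_H$, one has $A^G=\dim_H(\pi|_H,A)\,D^{-1}$. If $G/H$ has an invariant measure, then
\[
\dim_H(\pi|_H,D^{-1})=[\mu_G:\mu_H].
\]
\end{thmalpha}

\noindent This contains \cite[Theorem D]{GGN25}, and it applies to projective representations as well (see Corollary~\ref{cor:AS} and Remark~\ref{rem:proj}). Other extensions of the classical formula, for lattices, are in \cite{Bek04,Ens22,Yan25}. Examples~\ref{exs} include a case where $H$ is almost unimodular, yet $D$ has no eigenvectors and the dimension comes from a state with trivial centralizer. We also remove both hypotheses from \cite[Theorem B]{GGN25}, which concerns induced factor representations (see Theorem~\ref{thm:factor}).

In Section~\ref{sec:quantum}, we turn to locally compact quantum groups. Almost unimodularity was recently studied in this setting in \cite{GGHN26}, but it is not assumed here. Covolume is understood in the sense of \cite{BCV20}.

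\begin{thmalpha}[{Theorem~\ref{thm:quantum}}]\label{D}
Let $\HH$ be a closed quantum subgroup of a locally compact quantum group $\GG$, and suppose $\GG/\HH$ has an invariant weight. Then for every normal representation $\pi$ of $L(\GG)$ and every density $A$ one has
\[
\dim_\HH(\pi,A)=[h_\GG:h_\HH]\,\dim_\GG(\pi,A).
\]
If $\pi$ is irreducible with formal degree operator $D$, then $\dim_\HH(\pi,D^{-1})=[h_\GG:h_\HH]$.
\end{thmalpha}

\noindent An analogue of Theorem~\ref{B} holds for all closed quantum subgroups, though with a less explicit formula for $A^\GG$.

The dimension itself comes from known ideas. It is the total mass of the weight that Connes associates to a homogeneous operator \cite{Con79,Con80} (see Remark~\ref{rem:Connes}), and computing traces with a cutoff is standard in $L^2$-index theory \cite{Ati76}. The scaling constant plays the role of Kosaki's index \cite{Kos86}, and for unimodular groups scaling by covolume appears in \cite{KPV15}. Our contribution is the behavior under restriction in the above generality. It rests on Lemma~\ref{lem:primitive}, which writes every density as an integral of conjugates of a single positive operator, whose ordinary trace is the dimension. After this, Tonelli's theorem replaces the Borel sections and the strict semifiniteness used in \cite{GGN25}.

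\section{Preliminaries}

Throughout, $G$ is a locally compact Hausdorff group and $H\leq G$ is a closed subgroup. No countability is assumed. Representations of groups are unitary and strongly continuous, and those of von Neumann algebras are normal and unital. Inner products are linear in the first variable, and $0\cdot\infty=0$. We fix left Haar measures $\mu_G$ and $\mu_H$, abbreviated to $ds$ and $dt$ in integrals, so that
\begin{equation}\label{eq:haar}
\int_Gf(sr)\,ds=\Delta_G(r)^{-1}\int_Gf(s)\,ds,\qquad \int_Gf(s^{-1})\,ds=\int_G\Delta_G(s)^{-1}f(s)\,ds .
\end{equation}
A lower semicontinuous function with values in $[0,\infty]$ is the supremum of an increasing net of compactly supported continuous functions, and Radon integrals preserve such suprema \cite[Chapter IV, \S1]{Bou04}. For these functions we may therefore interchange integrals with each other and with arbitrary sums. Every interchange below is of this kind.

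There is always a \emph{Bruhat function} for $H\leq G$, that is, a continuous $\beta\colon G\to[0,\infty)$ with $\int_H\beta(st)\,dt=1$ for all $s\in G$ \cite[Chapter VII, \S2]{Bou04}. The space $G/H$ has a non-zero invariant Radon measure if and only if $\Delta_G|_H=\Delta_H$. In this case we normalize it by Weil's formula
\begin{equation}\label{eq:weil}
\int_Gf(s)\,ds=\int_{G/H}\int_Hf(st)\,dt\,d\mu_{G/H}(sH)
\end{equation}
(see \cite[Section 2.6]{Fol16}), and the \emph{covolume} is $[\mu_G:\mu_H]:=\mu_{G/H}(G/H)\in(0,\infty]$.

For a faithful normal semifinite weight $\varphi$ we write $\mathfrak n_\varphi=\{x:\varphi(x^*x)<\infty\}$, $\Lambda$ for the GNS map, $J$ for the modular conjugation, and $\sigma^\varphi$ for the modular group. For the Plancherel weight $\varphi_G$ on $L(G)=\lambda_G(G)''$, the GNS space is $L^2(G)$ with $\Lambda(\lambda_G(f))=f$. The modular operator is multiplication by $\Delta_G$, and $\sigma_t^{\varphi_G}(\lambda_G(s))=\Delta_G(s)^{it}\lambda_G(s)$ (see \cite[Section VII.3]{Tak03}).

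By a \emph{form} on a Hilbert space $\H$ we mean a lower semicontinuous map $\xi\mapsto A[\xi]\in[0,\infty]$ that satisfies $A[c\xi]=|c|^2A[\xi]$ and the parallelogram law. Forms make up the extended positive cone of $B(\H)$ \cite[Section 1]{Haa79}, and each has a spectral resolution on $[0,\infty]$. A positive self-adjoint operator $A$ is identified with the form that equals $\|A^{1/2}\xi\|^2$ on $\dom A^{1/2}$ and $\infty$ elsewhere. For a bounded operator $v$ we put $(v^*Av)[\xi]:=A[v\xi]$.

Let $E_\eta[\xi]:=|\ip{\xi,\eta}|^2$. Every form is a sum of bounded positive operators, and hence a sum of forms $E_\eta$. For $A=\sum_iE_{\eta_i}$ and $B=\sum_jE_{\zeta_j}$ define
\[
\Tr(A\cdot B):=\sum_jA[\zeta_j]=\sum_iB[\eta_i],\qquad \Tr(A):=\Tr(A\cdot1).
\]
The two expressions show that this depends on neither decomposition. One has $\Tr(v^*Av\cdot B)=\Tr(A\cdot vBv^*)$. If $s\mapsto A_s[\xi]$ is lower semicontinuous for each $\xi$, then $\xi\mapsto\int A_s[\xi]\,ds$ is a form by Fatou's lemma, and
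\[
\Tr\Big(\int A_s\,ds\cdot B\Big)=\int\Tr(A_s\cdot B)\,ds.
\]

\section{Densities and Dimension}\label{sec:dim}

For a representation $(\pi,\H)$ of $G$ and forms $x,y$ on $\H$, consider the two averages
\[
S_G(x):=\int_G\pi(s)x\pi(s)^*\,ds,\qquad T_G(y):=\int_G\pi(s)^*y\pi(s)\,ds=\int_G\Delta_G(s)^{-1}\pi(s)y\pi(s)^*\,ds.
\]
Both commute with compression by bounded intertwiners, and they are adjoint to each other:
\begin{equation}\label{eq:adjoint}
\Tr(T_G(y)\cdot x)=\Tr(y\cdot S_G(x)).
\end{equation}

\begin{defi}
A \textbf{cutoff} for $\pi$ is a form $z$ with $S_G(z)=1$. A \textbf{density} for $\pi$ is a form $A$ with $\pi(s)A\pi(s)^*=\Delta_G(s)A$ for all $s\in G$. A \textbf{primitive} of $A$ is a form $y$ with $T_G(y)=A$.\hfill$\blacksquare$
\end{defi}

By \eqref{eq:haar}, $S_G(x)$ is always invariant under $\pi$ and $T_G(y)$ is always a density.

\begin{lem}\label{lem:cutoff}
A representation of $G$ has a cutoff if and only if it is an $L(G)$-module. In this case its restriction to $H$ is an $L(H)$-module.
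\end{lem}
\begin{proof}
If $z=\sum_{i\in I}E_{\eta_i}$ is a cutoff, then $\xi\mapsto(\ip{\xi,\pi(\cdot)\eta_i})_{i\in I}$ is an isometric intertwiner into $L^2(G)\otimes\ell^2(I)$. Conversely, let $v$ be such an intertwiner. Let $\beta$ be a Bruhat function for $H\leq G$, and let $m$ be multiplication by $s\mapsto\beta(s^{-1})$ on $L^2(G)$. Then $S_H(m)$ is multiplication by $s\mapsto\int_H\beta(s^{-1}t)\,dt=1$. Hence $v^*(m\otimes1)v$ is a cutoff for $\pi|_H$. The case $H=G$ is included.
\end{proof}

\begin{lem}\label{lem:primitive}
Every density on an $L(G)$-module has a primitive.
\end{lem}
\begin{proof}
Let $A$ be a density and $z$ a cutoff. For $r>0$ let $g_r$ be the function $a\mapsto a/(r+a)$ of $A$, with value $1$ at $a=\infty$. These contractions depend norm continuously on $r$. Since $\int_0^\infty a^2(r+a)^{-2}\,dr=a$ for all $a\in[0,\infty]$, we have
\[
\int_0^\infty\|g_r\xi\|^2\,dr=A[\xi]\qquad\xi\in\H.
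\]
Also, $\pi(s)^*A\pi(s)=\Delta_G(s)^{-1}A$ gives $g_r\pi(s)=\pi(s)g_{\Delta_G(s)r}$. Put $y:=\int_0^\infty g_rzg_r\,dr$. Rescaling $r$ and then using \eqref{eq:haar}, we find for every $\xi\in\H$ that
\begin{align*}
T_G(y)[\xi]&=\int_G\int_0^\infty z[\pi(s)g_{\Delta_G(s)r}\xi]\,dr\,ds
=\int_0^\infty\int_G\Delta_G(s)^{-1}z[\pi(s)g_r\xi]\,ds\,dr\\
&=\int_0^\infty S_G(z)[g_r\xi]\,dr=\int_0^\infty\|g_r\xi\|^2\,dr=A[\xi].\qedhere
\end{align*}
\end{proof}

Let $y$ be a primitive of $A$, let $z$ be a cutoff, and let $b\in\pi(G)'_+$. Since $S_G(b^{1/2}zb^{1/2})=b$, equation \eqref{eq:adjoint} gives
\begin{equation}\label{eq:psi}
\Tr(y\cdot b)=\Tr(A\cdot b^{1/2}zb^{1/2}).
\end{equation}
The left side does not involve $z$ and the right side does not involve $y$, so neither choice matters.

\begin{defi}
For a density $A$ on an $L(G)$-module $(\pi,\H)$, let $\psi^G_A$ be the normal weight on $\pi(G)'$ whose value at $b$ is \eqref{eq:psi}. The \textbf{dimension} of $(\pi,A)$ is
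\[
\dim_G(\pi,A):=\psi^G_A(1)=\Tr(y)=\Tr(A\cdot z).\tag*{$\blacksquare$}
\]
\end{defi}

The dimension is additive and positively homogeneous in $A$, is additive over direct sums, and vanishes only for $A=0$. An invariant form $b$ is a sum of elements of $\pi(G)'_+$, so $\psi_A^G(b):=\Tr(y\cdot b)$ is well defined for such $b$ too. Then \eqref{eq:adjoint} says that
\begin{equation}\label{eq:key}
\Tr(A\cdot x)=\psi_A^G(S_G(x))\qquad\text{for every form }x.
\end{equation}

We next compare this with the familiar formula in terms of the Plancherel weight. Note that multiplication by $\Delta_G^{-1}$ is a density for $\lambda_G$.

\begin{prop}\label{prop:regular}
Let $v\colon\H\to L^2(G)\otimes\ell^2(I)$ be an isometry intertwining $\pi$ with $\lambda_G\otimes1$. Then
\[
\dim_G\big(\pi,v^*(\Delta_G^{-1}\otimes1)v\big)=\sum_{i\in I}\varphi_G\big(J(vv^*)_{ii}J\big).
\]
\end{prop}
\begin{proof}
If $y$ is a primitive of $\Delta_G^{-1}$, then $v^*(y\otimes1)v$ is a primitive of $v^*(\Delta_G^{-1}\otimes1)v$, and its trace is $\sum_i\Tr(y\cdot(vv^*)_{ii})$. It thus suffices to show that $\psi^G_{\Delta_G^{-1}}(Jx^2J)=\varphi_G(x^2)$ for $x\in L(G)_+$.

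Choose a maximal family $(a_k)$ in $\mathfrak n_{\varphi_G}$ with $\sum_ka_ka_k^*\leq1$. The sum equals $1$: if the difference $d$ were non-zero, we could adjoin $d^{1/2}a$ for a suitable contraction $a\in\mathfrak n_{\varphi_G}$. Put $\eta_k:=J\Lambda(a_k)$. For $f\in C_c(G)$ one has $\lambda_G(f)\eta_k=Ja_kJf$, and therefore
\[
\int_G|\ip{\xi,\lambda_G(s)\eta_k}|^2\,ds=\|Ja_k^*J\xi\|^2.
\]
Hence $\sum_kE_{\eta_k}$ is a cutoff. For $w\in\mathfrak n_{\varphi_G}$, modular theory gives $\Delta_G^{-1}[J\Lambda(w)]=\Delta_G[\Lambda(w)]=\varphi_G(ww^*)$, whether or not this is finite. Since $JxJ\eta_k=J\Lambda(xa_k)$, equation \eqref{eq:psi} yields
\[
\psi^G_{\Delta_G^{-1}}(Jx^2J)=\sum_k\varphi_G(xa_ka_k^*x)=\varphi_G(x^2).\qedhere
\]
\end{proof}

\begin{rem}\label{rem:Connes}
Suppose the density $A$ is a non-singular self-adjoint operator. Then $A^{it}\pi(s)A^{-it}=\Delta_G(s)^{-it}\pi(s)$. By \cite[Theorems 9 and 13]{Con80}, $A$ is the spatial derivative $d\psi/d\varphi_G$ of a faithful normal semifinite weight $\psi$ on $\pi(G)'$, and $\sigma^\psi_t=\operatorname{Ad}A^{it}$. By the definition of the spatial derivative, $\psi(S_G(E_\eta))=A[\eta]$ whenever $S_G(E_\eta)$ is bounded. Every $b=S_G(b^{1/2}zb^{1/2})$ is a sum of such operators, so $\psi=\psi_A^G$ by \eqref{eq:key}.\hfill$\blacksquare$
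\end{rem}

\section{Restriction to Closed Subgroups}

\subsection{Scaling and reciprocity}

\begin{thm}[{Theorem~\ref{A}}]\label{thm:scaling}
Suppose $\Delta_G|_H=\Delta_H$, and let $A$ be a density on an $L(G)$-module $(\pi,\H)$. Then $A$ is a density for $\pi|_H$, and
\[
\psi_A^H(b)=\psi_A^G\Big(\int_{G/H}\pi(s)b\pi(s)^*\,d\mu_{G/H}(sH)\Big)\qquad b\in\pi(H)'_+.
\]
In particular, $\dim_H(\pi|_H,A)=[\mu_G:\mu_H]\dim_G(\pi,A)$.
\end{thm}
\begin{proof}
The first claim is immediate. By Lemma~\ref{lem:cutoff} there is a cutoff $z$ for $\pi|_H$. For $x:=b^{1/2}zb^{1/2}$ we have $S_H(x)=b$, so \eqref{eq:weil} gives
\[
S_G(x)=\int_{G/H}\pi(s)b\pi(s)^*\,d\mu_{G/H}(sH).
\]
Applying \eqref{eq:key} to $H$ and to $G$, we see that both sides of the claimed identity equal $\Tr(A\cdot x)$. For the last statement take $b=1$.
\end{proof}

If $A$ takes some finite non-zero value, then it can be a density for both groups only when $\Delta_G|_H=\Delta_H$. The next theorem covers the remaining subgroups.

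\begin{thm}[{Theorem~\ref{B}}]\label{thm:reciprocity}
Let $H\leq G$ be any closed subgroup, with Bruhat function $\beta$. Let $(\pi,\H)$ be an $L(G)$-module, and let $A$ be a density for $\pi|_H$. Then
\[
A^G:=\int_G\beta(s)\Delta_G(s)^{-1}\pi(s)A\pi(s)^*\,ds
\]
is a density for $\pi$ that does not depend on $\beta$, and $\psi^G_{A^G}$ is the restriction of $\psi^H_A$ to $\pi(G)'$. In particular, $\dim_H(\pi|_H,A)=\dim_G(\pi,A^G)$. If $\Delta_G|_H=\Delta_H$, then
\begin{equation}\label{eq:AG}
A^G=\int_{G/H}\Delta_G(s)^{-1}\pi(s)A\pi(s)^*\,d\mu_{G/H}(sH).
\end{equation}
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:cutoff} and \ref{lem:primitive}, $A=T_H(y)$ for some form $y$. We show that $A^G=T_G(y)$. Fix $\xi\in\H$ and put $f(s):=\Delta_G(s)^{-1}y[\pi(s)^*\xi]$. Then
\[
\Delta_G(s)^{-1}A[\pi(s)^*\xi]=\int_Hf(st)\frac{\Delta_G(t)}{\Delta_H(t)}\,dt.
\]
Using \eqref{eq:haar} first in $G$ and then in $H$, we obtain
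\[
A^G[\xi]=\int_H\int_G\beta(st^{-1})f(s)\Delta_H(t)^{-1}\,ds\,dt=\int_Gf(s)\int_H\beta(st)\,dt\,ds=\int_Gf(s)\,ds=T_G(y)[\xi].
\]
So $A^G$ is a density independent of $\beta$, and both weights are given by $b\mapsto\Tr(y\cdot b)$. If $\Delta_G|_H=\Delta_H$, then $\Delta_G(s)^{-1}\pi(s)A\pi(s)^*$ depends only on $sH$, and \eqref{eq:AG} follows from \eqref{eq:weil}.
\end{proof}

\begin{rem}
For the trivial subgroup with counting measure, every form $y$ is a density, its dimension is $\Tr(y)$, and $y^G=T_G(y)$. By Lemma~\ref{lem:primitive}, our dimension is therefore the only one that satisfies Theorem~\ref{B} and is the trace for the trivial group.\hfill$\blacksquare$
\end{rem}

\subsection{Almost unimodular groups}\label{sec:au}

In this subsection we assume that $G_1:=\ker\Delta_G$ is open. For $\delta\in\Delta_G(G)$ let $p_\delta$ be multiplication by the indicator function of $\Delta_G^{-1}(\{\delta\})$ on $L^2(G)$. Then $\lambda_G(s)p_\delta\lambda_G(s)^*=p_{\Delta_G(s)\delta}$. Following \cite{GGLN25,GGN25}, put $e_{\varphi_G}:=p_1$, and call a representation $(\widetilde\pi,\H)$ of the von Neumann algebra $\ip{L(G),e_{\varphi_G}}$ an \emph{$(L(G),\varphi_G)$-module}. Its dimension is defined there as $\sum_i\varphi_G(J(vv^*)_{ii}J)$, where $v\colon\H\to L^2(G)\otimes\ell^2(I)$ is an isometry intertwining $\widetilde\pi$ with $x\mapsto x\otimes1$. So with $\pi:=\widetilde\pi\circ\lambda_G$, Proposition~\ref{prop:regular} gives
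\begin{equation}\label{eq:compare}
\dim_{(L(G),\varphi_G)}(\widetilde\pi,\H)=\dim_G(\pi,A_{\widetilde\pi}),\qquad\text{where }A_{\widetilde\pi}:=\sum_{\delta\in\Delta_G(G)}\delta^{-1}\widetilde\pi(p_\delta).
\end{equation}

If $\Delta_G|_H=\Delta_H$, then $H_1:=\ker\Delta_H=H\cap G_1$ is open in $H$, so the same definitions apply to $H$. For second countable $G$ and finite covolume, the next result is the general form of \cite[Theorem C]{GGN25}.

\begin{thm}\label{thm:au}
Let $G$ be almost unimodular, suppose $\Delta_G|_H=\Delta_H$, and let $F$ be a set of coset representatives for $\Delta_H(H)\leq\Delta_G(G)$. There is a unique injective normal unital $*$-homomorphism $\theta_F\colon\ip{L(H),e_{\varphi_H}}\to\ip{L(G),e_{\varphi_G}}$ with
\[
\theta_F(\lambda_H(t))=\lambda_G(t)\quad(t\in H),\qquad\theta_F(e_{\varphi_H})=\sum_{\delta\in F}p_\delta.
\]
For every $(L(G),\varphi_G)$-module $(\widetilde\pi,\H)$ one has
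\[
\dim_{(L(H),\varphi_H)}(\widetilde\pi\circ\theta_F,\H)=m\Big(\sum_{\delta\in F}\delta\Big)\dim_{(L(G),\varphi_G)}(\widetilde\pi,\H),
\]
where $m:=\mu_{G/H}(G_1H/H)$. If the covolume is finite, then $F$ is finite and $m=[\mu_G:\mu_H]/|F|$.
\end{thm}
\begin{proof}
Give $H_1$ the restriction of $\mu_H$, and let $\beta$ be a Bruhat function for $H_1\leq G$. The function $k(s):=\beta(s^{-1})1_F(\Delta_G(s))$ is continuous because $G_1$ is open. For each $s\in G$, the set of $t\in H$ with $\Delta_G(t^{-1}s)\in F$ is a single coset $t_0H_1$. Hence
\[
\int_Hk(t^{-1}s)\,dt=\int_{H_1}\beta(s^{-1}t_0t)\,dt=1.
\]
It follows that $(v\xi)(t,s):=k(s)^{1/2}\xi(ts)$ defines an isometry $v\colon L^2(G)\to L^2(H)\otimes L^2(G)$. It satisfies
\[
v\lambda_G(t)=(\lambda_H(t)\otimes1)v\qquad\text{and}\qquad v\sum_{\delta\in F}p_\delta=(e_{\varphi_H}\otimes1)v,
\]
the latter because $\Delta_G(s)\in F$ wherever $k(s)\neq0$. Thus the range of $v$ reduces $\ip{L(H),e_{\varphi_H}}\otimes1$, and $\theta_F(x):=v^*(x\otimes1)v$ is a normal unital $*$-homomorphism with the required values. These values determine it.

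If $\theta_F(x)=0$, then $(x\otimes1)v=0$. So $x$ annihilates $t\mapsto\int_Gk(s)^{1/2}\xi(ts)\zeta(s)\,ds$ for all $\xi,\zeta\in C_c(G)$. Letting $k^{1/2}\zeta$ approximate the point mass at some $s_0$ with $k(s_0)>0$, we see that $x$ annihilates $t\mapsto\xi(ts_0)$. By Tietze's theorem these functions exhaust $C_c(H)$, so $x=0$.

For $\gamma\in\Delta_H(H)$ and $\delta\in F$ put $\kappa(\gamma\delta):=\delta$, and write $P_\varepsilon:=\widetilde\pi(p_\varepsilon)$. The density attached to $\widetilde\pi\circ\theta_F$ by \eqref{eq:compare} is
\[
A=\sum_{\gamma\in\Delta_H(H)}\gamma^{-1}\sum_{\delta\in F}P_{\gamma\delta}=\sum_{\varepsilon\in\Delta_G(G)}\kappa(\varepsilon)\varepsilon^{-1}P_\varepsilon,
\]
and so
\[
\Delta_G(s)^{-1}\pi(s)A\pi(s)^*=\sum_{\varepsilon\in\Delta_G(G)}\kappa(\Delta_G(s)^{-1}\varepsilon)\,\varepsilon^{-1}P_\varepsilon.
\]
For fixed $\varepsilon$, the function $sH\mapsto\kappa(\Delta_G(s)^{-1}\varepsilon)$ takes each value $\delta\in F$ precisely on a translate of the open set $G_1H/H$. Hence \eqref{eq:AG} gives $A^G=m(\sum_{\delta\in F}\delta)A_{\widetilde\pi}$. The dimension formula now follows from Theorem~\ref{thm:reciprocity} and \eqref{eq:compare}. These $|F|$ translates partition $G/H$ and each has measure $m>0$, which proves the last claim.
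\end{proof}

\section{Square Integrable Representations}

\subsection{Irreducible representations}

Let $(\pi,\H)$ be irreducible and square integrable, which is to say an irreducible $L(G)$-module. By Schur's lemma, each invariant form $S_G(E_\xi)$ is a scalar in $[0,\infty]$. This scalar is $D^{-1}[\xi]$, where $D$ is the formal degree operator of Duflo and Moore \cite[Theorem 3]{DM76}:
\begin{equation}\label{eq:DM}
\int_G|\ip{\pi(s)\xi,\eta}|^2\,ds=D^{-1}[\xi]\,\|\eta\|^2\qquad\xi,\eta\in\H.
\end{equation}

\begin{thm}[{Theorem~\ref{C}}]\label{thm:AS}
Let $(\pi,\H)$ be an irreducible square integrable representation of $G$.
\begin{enumerate}[label=(\alph*)]
\item The densities for $\pi$ are the multiples of $D^{-1}$ by scalars in $[0,\infty]$, and $\dim_G(\pi,D^{-1})=1$.
\item For every closed subgroup $H$ and every density $A$ for $\pi|_H$, one has $A^G=\dim_H(\pi|_H,A)\,D^{-1}$.
\item If $\Delta_G|_H=\Delta_H$, then for every unit vector $\eta\in\H$ one has
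\[
\psi^H_{D^{-1}}(b)=\int_{G/H}\ip{\pi(s)b\pi(s)^*\eta,\eta}\,d\mu_{G/H}(sH)\qquad b\in\pi(H)'_+.
\]
In particular, $\dim_H(\pi|_H,D^{-1})=[\mu_G:\mu_H]$.
\end{enumerate}
\end{thm}
\begin{proof}
Equation \eqref{eq:DM} says that $T_G(E_\eta)=\|\eta\|^2D^{-1}$. Summing, we get $T_G(y)=\Tr(y)D^{-1}$ for every form $y$. Together with Lemma~\ref{lem:primitive} this proves (a). Part (b) follows from (a) and Theorem~\ref{thm:reciprocity}. Part (c) is Theorem~\ref{thm:scaling}, with $\psi^G_{D^{-1}}$ computed from the primitive $E_\eta$.
\end{proof}

For instance, let $\tau$ be an irreducible subrepresentation of $\pi|_H$ with formal degree operator $D_\tau$. Then (a) for $H$, followed by (b), gives $(D_\tau^{-1}\oplus0)^G=D^{-1}$. So $D$ can be recovered from any irreducible constituent of any restriction.

Now let $G$ be almost unimodular. By \cite[Theorem 4.2 and Section 5.3]{GGN25}, whose relevant statements assume no countability, $\pi$ is induced from a representation $\pi_1$ of $\ker\Delta_G$ with formal degree $d_{\pi_1}$. Moreover, it extends to an $(L(G),\varphi_G)$-module $\widetilde\pi$ with $D=d_{\pi_1}\sum_\delta\delta\,\widetilde\pi(p_\delta)$. Thus $A_{\widetilde\pi}=d_{\pi_1}D^{-1}$, and Theorems~\ref{thm:au} and \ref{thm:AS} give \cite[Theorem D]{GGN25} without second countability:

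\begin{cor}\label{cor:AS}
If $G$ is almost unimodular and $H\leq G$ has finite covolume, then
\[
\dim_{(L(H),\varphi_H)}(\widetilde\pi\circ\theta_F,\H)=d_{\pi_1}\Big(\frac1{|F|}\sum_{\delta\in F}\delta\Big)[\mu_G:\mu_H].
\]
\end{cor}

\begin{rem}\label{rem:proj}
As in \cite{GG25}, a projective representation of $G$ may be viewed as a representation of a locally compact central extension of $G$ by the circle. Give the circle mass one. Then the averages $S_G$ and $T_G$, the densities, and the covolumes are the same whether computed in $G$ or in the extension. Hence Theorems~\ref{A}, \ref{B} and \ref{C} hold for projective representations.\hfill$\blacksquare$
\end{rem}

\begin{exs}\label{exs}
Neither group $G$ below is almost unimodular.
\begin{enumerate}
\item Let $G=\R\rtimes\R_+$ be the $ax+b$ group with $d\mu_G=a^{-2}\,db\,da$. It acts on $L^2(0,\infty)$ by $(\pi(b,a)\xi)(u)=a^{1/2}e^{2\pi ibu}\xi(au)$, and $D$ is multiplication by $u$. For $q>1$ let $H=\R\rtimes q^\Z$, with $\mu_H$ equal to $q^{-n}db$ on $\R\times\{q^n\}$. Then $[\mu_G:\mu_H]=\log q$. For $\eta=1_{[1,q)}$, Plancherel's theorem shows that $E_\eta$ is a cutoff for $\pi|_H$, and indeed $D^{-1}[\eta]=\int_1^qdu/u=\log q$.

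\item Let $G_0=\mathrm{GL}_2^+(\R)=\mathrm{SL}_2(\R)\times\R_+$ and $G=\R^2\rtimes G_0$. Choose a free subgroup $\Gamma_0\leq\mathrm{SL}_2(\Z)$ of finite index and a surjective homomorphism $\phi\colon\Gamma_0\to3^\Z$. Then
\[
\Gamma:=\{(\gamma,\phi(\gamma)2^n):\gamma\in\Gamma_0,\ n\in\Z\}
\]
is a lattice in $G_0$ with dense image in $\R_+$. The subgroup $H:=\R^2\rtimes\Gamma$ is almost unimodular and has finite covolume.

The stabilizer $P\leq G_0$ of a non-trivial character $\chi$ of $\R^2$ is a copy of the $ax+b$ group. Let $\chi'$ be a non-trivial character of $N:=P\cap\mathrm{SL}_2(\R)$. By Mackey's theory, $\pi:=\Ind_{\R^2\rtimes N}^G(\chi\chi')$ is irreducible. It is square integrable because the orbit of $\chi$ is conull and $\Ind_N^P\chi'$ is contained in $\lambda_P$. It acts on sections of a line bundle over $G_0/N$. By Theorem~\ref{thm:AS}(a), $D$ is a multiple of multiplication by $\det^{-1}$. So $D$ has no eigenvectors, and together with $\pi(\R^2)$ it generates the maximal abelian algebra $L^\infty(G_0/N)$.

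An $N$-invariant vector in $L^2(\Gamma\backslash G_0)$ is $\mathrm{SL}_2(\R)$-invariant \cite{Moo66}, and hence constant because $\Gamma\,\mathrm{SL}_2(\R)$ is dense. Thus $\Gamma$ acts ergodically on $G_0/N$, and only scalars commute with both $\pi(H)$ and $D$. The action of $\Gamma$ on $\widehat{\R^2}$ is then ergodic and essentially free, so $L(H)\cong L^\infty(\widehat{\R^2})\rtimes\Gamma$ is a factor that is not of type $\mathrm I$. By Remark~\ref{rem:Connes}, $[\mu_G:\mu_H]^{-1}\psi^H_{D^{-1}}$ is therefore a faithful normal state with trivial centralizer on the infinite dimensional factor $\pi(H)'$. In particular it is not almost periodic.\hfill$\blacksquare$
\end{enumerate}
\end{exs}

\subsection{Factorial representations}

A factor representation is square integrable exactly when it is an $L(G)$-module \cite[Proposition 2.3]{Ros78}. For second countable almost unimodular groups, the following is \cite[Theorem B]{GGN25}.

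\begin{thm}\label{thm:factor}
Let $G$ be any locally compact group, and let $\pi_1$ be a factorial square integrable representation of $G_1=\ker\Delta_G$. Then $\pi:=\Ind_{G_1}^G\pi_1$ is factorial and square integrable.
\end{thm}
\begin{proof}
Since $\Ind_{G_1}^G\lambda_{G_1}\cong\lambda_G$, the representation $\pi$ is an $L(G)$-module. Let $u_t$ be multiplication by $\Delta_G^{it}$ on the induced space. Then $u_t\pi(s)u_t^*=\Delta_G(s)^{it}\pi(s)$, so $u_t$ implements $\sigma_t^{\varphi_G}$. A central element $c$ of $\pi(G)''$ is the image of a central element of $L(G)$, and so it commutes with every $u_t$.

The characters $\Delta_G^{it}$ separate the points of the abelian group $G/G_1$, and hence are dense in its dual. So $c$ commutes with multiplication by $C_0(G/G_1)$. That is, $c$ belongs to the commutant of the canonical system of imprimitivity. This commutant is isomorphic to the factor $\pi_1(G_1)'$ by Mackey's theorem \cite[Section 6.4]{Fol16}. It is contained in $\pi(G)'$, so $c$ lies in its center and is a scalar.
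\end{proof}

\section{Locally Compact Quantum Groups}\label{sec:quantum}

\subsection{Densities for an arbitrary weight}

Let $\varphi$ be a faithful normal semifinite weight on a von Neumann algebra $M$, and let $(\pi,\H)$ be a representation of $M$. Put
\[
c(\eta,\xi):=\sup\{|\ip{\pi(x)\eta,\xi}|^2:x\in M,\ \varphi(x^*x)\leq1\}.
\]
This is the squared norm, possibly infinite, of the functional $\Lambda(x)\mapsto\ip{\pi(x)\eta,\xi}$. It is a form in each variable. Define
\[
S(x)[\xi]:=\Tr(x\cdot c(\,\cdot\,,\xi)),\qquad T(y)[\eta]:=\Tr(y\cdot c(\eta,\,\cdot\,)).
\]
For $x=\sum_iE_{\eta_i}$ and $y=\sum_jE_{\xi_j}$, both $\Tr(T(y)\cdot x)$ and $\Tr(y\cdot S(x))$ equal $\sum_{i,j}c(\eta_i,\xi_j)$, so \eqref{eq:adjoint} holds. We have $S(vxv^*)=vS(x)v^*$ for every bounded intertwiner $v$. Also $c(\eta,\pi(u)\xi)=c(\eta,\xi)$ for unitaries $u\in M$, so $S(x)$ is affiliated with $\pi(M)'$.

A vector $\eta$ is \emph{bounded} if $\Lambda(x)\mapsto\pi(x)\eta$ extends to a bounded operator $R(\eta)$, and then $S(E_\eta)=R(\eta)R(\eta)^*$. By \cite[Proposition 3]{Con80} there are bounded vectors $\eta_i$ with $\sum_iR(\eta_i)R(\eta_i)^*=1$, so cutoffs exist. In this section, a \textbf{density} is a form $A=T(y)$. By \eqref{eq:psi}, the weight $\psi_A=\Tr(y\cdot{})$ on $\pi(M)'$ and the dimension $\Tr(y)$ depend only on $A$, and \eqref{eq:key} holds.

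The next lemma replaces Lemma~\ref{lem:primitive}. It is a variant of \cite[Theorem 13]{Con80} in which the identity of forms holds on all of $\H$.

\begin{lem}\label{lem:homogeneous}
Let $A$ be a non-singular positive self-adjoint operator with $A^{it}\pi(x)A^{-it}=\pi(\sigma^\varphi_{-t}(x))$ for all $x\in M$ and $t\in\R$. Then $A$ is a density.
\end{lem}
\begin{proof}
Invariance of $\varphi$ gives $c(A^{it}\eta,A^{it}\xi)=c(\eta,\xi)$. In particular, $A^{it}zA^{-it}$ is a cutoff whenever $z$ is. Next, for $\eta,\xi\in\dom A^{1/2}$ and $x$ in the Tomita algebra of $\varphi$, analytic continuation of the hypothesis gives
\[
\ip{\pi(x)\eta,A^{1/2}\xi}=\ip{A^{1/2}\eta,\pi(\sigma^\varphi_{i/2}(x)^*)\xi}.
\]
The Tomita algebra is a core for $\Lambda$. The map $x\mapsto\sigma^\varphi_{i/2}(x)^*$ is a bijection of it, and $\Lambda(\sigma^\varphi_{i/2}(x)^*)=J\Lambda(x)$. Taking suprema, we get
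\begin{equation}\label{eq:symmetry}
c(\eta,A^{1/2}\xi)=c(\xi,A^{1/2}\eta)\qquad\eta,\xi\in\dom A^{1/2}.
\end{equation}

We now find a cutoff made of vectors in $\dom A^{1/2}$. Let $z$ be any cutoff, let $f\in C_c^\infty(\R)$ be real with $\|f\|_2=1$, and put $f_r:=f(\log A-r)$. Plancherel's theorem, applied to the functions $r\mapsto\ip{f_r\zeta,\xi}$, gives
\[
\int_\R f_rzf_r\,dr=\int_\R|\hat f(t)|^2A^{it}zA^{-it}\,dt,
\]
where $\hat f$ is the unitary Fourier transform. The right side is a cutoff. The left side is the sum over $n\in\Z$ of the forms $\int_n^{n+1}f_rzf_r\,dr$, and each of these is supported by a spectral projection on which $A$ is bounded. So this cutoff equals $\sum_jE_{\zeta_j}$ with all $\zeta_j\in\dom A^{1/2}$.

Let $B:=T(y)$ for $y:=\frac12\int_\R e^{-|t|}\sum_jE_{A^{1/2}A^{it}\zeta_j}\,dt$, so that
\[
B[\eta]=\frac12\int_\R e^{-|t|}\sum_jc(\eta,A^{1/2}A^{it}\zeta_j)\,dt.
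\]
If $\eta\in\dom A^{1/2}$, then by \eqref{eq:symmetry} the inner sum is $\sum_jc(A^{it}\zeta_j,A^{1/2}\eta)=A[\eta]$. Hence $B[\eta]=A[\eta]$.

It remains to show that $B[\eta]<\infty$ implies $\eta\in\dom A^{1/2}$. Translating $t$ gives $B[A^{is}\eta]\leq e^{|s|}B[\eta]$. The vectors $\eta_n:=\sqrt{n/\pi}\int_\R e^{-ns^2}A^{is}\eta\,ds$ lie in $\dom A^{1/2}$ and converge to $\eta$. By Jensen's inequality,
\[
A[\eta_n]=B[\eta_n]\leq B[\eta]\sqrt{n/\pi}\int_\R e^{-ns^2+|s|}\,ds.
\]
This is bounded in $n$, so $A[\eta]<\infty$ by lower semicontinuity.
\end{proof}

\subsection{Closed quantum subgroups}

We follow \cite[Section 1]{KV03}. Let $\GG$ be a locally compact quantum group with left Haar weight $h_\GG$ on $L^\infty(\GG)$. Write $L(\GG):=L^\infty(\widehat\GG)$, and let $W_\GG\in L^\infty(\GG)\bar\otimes L(\GG)$ be the multiplicative unitary. For $\omega\in L^\infty(\GG)_*$ put
\[
\lambda(\omega):=(\omega\otimes\id)(W_\GG),\qquad\|\omega\|_2:=\sup\{|\omega(a^*)|:h_\GG(a^*a)\leq1\}.
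\]
The dual Haar weight $\varphi_\GG$ on $L(\GG)$ satisfies $\varphi_\GG(\lambda(\omega)^*\lambda(\omega))=\|\omega\|_2^2$ whenever $\|\omega\|_2<\infty$, and these $\lambda(\omega)$ form a $\sigma$-strong$^*$--norm core for its GNS map. We apply the previous subsection to $(L(\GG),\varphi_\GG)$, and write $c_\GG$, $S_\GG$, $T_\GG$, $\psi_A^\GG$ and $\dim_\GG$.

\begin{lem}\label{lem:coefficient}
Let $(\pi,\H)$ be a representation of $L(\GG)$ and put $U:=(\id\otimes\pi)(W_\GG)$. For $\xi\in\H$ and $b\in B(\H)$, let $\Phi_\xi(b):=(\id\otimes\omega_\xi)(U(1\otimes b)U^*)$. Then $c_\GG(\eta,\xi)=h_\GG(\Phi_\xi(E_\eta))$.
\end{lem}
\begin{proof}
Let $a:=(\id\otimes\omega_{\xi,\eta})(U^*)$. Then $\Phi_\xi(E_\eta)=a^*a$ and $\ip{\pi(\lambda(\omega))\eta,\xi}=\omega(a^*)$. By the core property,
\[
c_\GG(\eta,\xi)=\sup\{|\omega(a^*)|^2:\|\omega\|_2\leq1\}\leq h_\GG(a^*a).
\]
Conversely, let $\omega_0\leq h_\GG$ be a positive normal functional, and put $\omega:=\omega_0(\,\cdot\,a)$. Then $\omega(a^*)=\omega_0(a^*a)$, and $\|\omega\|_2^2\leq\omega_0(a^*a)$ by the Cauchy--Schwarz inequality. Hence $\omega_0(a^*a)\leq c_\GG(\eta,\xi)$. Since $h_\GG$ is the supremum of such $\omega_0$ \cite{Haa75}, the lemma follows.
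\end{proof}

For a group, the lemma says that $c_G(\eta,\xi)=\int_G|\ip{\pi(s)\eta,\xi}|^2\,ds$. Together with Lemma~\ref{lem:primitive}, this shows that the present definitions agree with those of Section~\ref{sec:dim}.

Let $\HH$ be a closed quantum subgroup of $\GG$ in the sense of Vaes, so that $L(\HH)\subset L(\GG)$ compatibly with the comultiplications. We recall the following from \cite{BCV20}. There is an action $\alpha\colon L^\infty(\GG)\to L^\infty(\GG)\bar\otimes L^\infty(\HH)$ with
\[
(\alpha\otimes\id)(W_\GG)=(W_\GG)_{13}(W_\HH)_{23}.
\]
Its fixed point algebra is $L^\infty(\GG/\HH)$, and $\Theta:=(\id\otimes h_\HH)\alpha$ is an operator valued weight from $L^\infty(\GG)$ to this algebra. We say $\GG/\HH$ \emph{has an invariant weight} if Weil's formula $h_\GG=\mu\circ\Theta$ holds for some faithful normal semifinite weight $\mu$ on $L^\infty(\GG/\HH)$. By \cite[Theorem 4.4]{BCV20}, this happens exactly when the modular element of $\GG$ restricts to that of $\HH$. The covolume is then $[h_\GG:h_\HH]:=\mu(1)$.

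\begin{thm}[{Theorem~\ref{D}}]\label{thm:quantum}
Let $\HH$ be a closed quantum subgroup of $\GG$, and let $(\pi,\H)$ be a representation of $L(\GG)$.
\begin{enumerate}[label=(\alph*)]
\item If $A=T_\HH(y)$ is a density for $\HH$, then $A^\GG:=T_\GG(y)$ depends only on $A$, and $\dim_\HH(\pi,A)=\dim_\GG(\pi,A^\GG)$. If $z$ is a cutoff for the $L(\HH)$-module $L^2(\GG)$ and $\eta\in\H$ is bounded for $\varphi_\GG$, then $A^\GG[\eta]=\Tr(A\cdot R(\eta)zR(\eta)^*)$.
\item If $\GG/\HH$ has an invariant weight, then every density $A$ for $\GG$ is a density for $\HH$, and
\[
\dim_\HH(\pi,A)=[h_\GG:h_\HH]\dim_\GG(\pi,A).
\]
\item Suppose $\pi$ is irreducible, and let $\Tr(D\cdot{})$ be the restriction of $\varphi_\GG$ to the direct summand of $L(\GG)$ that $\pi$ identifies with $B(\H)$. Then $D^{-1}$ is a density with $\dim_\GG(\pi,D^{-1})=1$. Hence, in the situation of (b), $\dim_\HH(\pi,D^{-1})=[h_\GG:h_\HH]$.
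\end{enumerate}
\end{thm}
\begin{proof}
\textbf{(a):} The form $S_\GG(E_\eta)$ is affiliated with $\pi(L(\GG))'\subset\pi(L(\HH))'$. Hence
\[
A^\GG[\eta]=\Tr(y\cdot S_\GG(E_\eta))=\psi_A^\HH(S_\GG(E_\eta)),
\]
which depends only on $A$. Both dimensions equal $\Tr(y)$. If $\eta$ is bounded, then $R(\eta)$ is an intertwiner, so $S_\HH(R(\eta)zR(\eta)^*)=R(\eta)R(\eta)^*=S_\GG(E_\eta)$. The last formula then follows from \eqref{eq:key}.

\medskip
\noindent\textbf{(b):} Let $U$ and $\Phi_\xi$ be as in Lemma~\ref{lem:coefficient}, and put $V:=(\id\otimes\pi)(W_\HH)$. For $b\in B(\H)$ we have
\begin{equation}\label{eq:alpha}
\alpha(\Phi_\xi(b))=(\id\otimes\id\otimes\omega_\xi)\big(U_{13}V_{23}(1\otimes1\otimes b)V_{23}^*U_{13}^*\big).
\end{equation}
In particular, $\Phi_\xi$ maps $\pi(L(\HH))'$ into $L^\infty(\GG/\HH)$. We extend $\Phi_\xi$ and all normal weights to extended positive cones by normality. Let $\omega$ be a positive normal functional on $L^\infty(\GG)$. Then $\omega':=\omega\circ\Phi_\xi$ is a sum of positive vector functionals on $B(\H)$. So \eqref{eq:alpha} and Lemma~\ref{lem:coefficient} for $\HH$ give
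\[
\omega\big(\Theta(\Phi_\xi(E_\eta))\big)=h_\HH\big((\id\otimes\omega')(V(1\otimes E_\eta)V^*)\big)=\omega'(S_\HH(E_\eta)).
\]
That is, $\Theta(\Phi_\xi(E_\eta))=\Phi_\xi(S_\HH(E_\eta))$. Applying $\mu$, and using Weil's formula and Lemma~\ref{lem:coefficient} for $\GG$, we obtain
\[
c_\GG(\eta,\xi)=\mu\big(\Phi_\xi(S_\HH(E_\eta))\big).
\]

Now write $A=T_\GG(\sum_jE_{\xi_j})$, and define the normal weight $\psi:=\sum_j\mu\circ\Phi_{\xi_j}$ on $\pi(L(\HH))'$. By the last display, $A[\eta]=\psi(S_\HH(E_\eta))$ for all $\eta\in\H$. Every normal weight is a sum of positive normal functionals (see \cite{Haa75} and \cite[Theorem 7.2]{PT73}), so $\psi=\Tr(y\cdot{})$ for some form $y$ on $\H$. Then $A=T_\HH(y)$ is a density for $\HH$. Since $\Phi_\xi(1)=\|\xi\|^21$, we conclude that
\[
\dim_\HH(\pi,A)=\Tr(y)=\psi(1)=\mu(1)\sum_j\|\xi_j\|^2=[h_\GG:h_\HH]\dim_\GG(\pi,A).
\]

\noindent\textbf{(c):} Let $\xi$ be a unit vector. In the supremum defining $c_\GG(\eta,\xi)$ we may take $x$ in the summand $B(\H)$. We may also replace $x$ by $E_\xi x$, since this preserves $\ip{x\eta,\xi}$ and does not increase $\varphi_\GG(x^*x)$. So we may take $x=\ip{\,\cdot\,,\zeta}\xi$, which gives
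\[
c_\GG(\eta,\xi)=\sup\{|\ip{\eta,\zeta}|^2:D[\zeta]\leq1\}=D^{-1}[\eta].
\]
Thus $D^{-1}=T_\GG(E_\xi)$, and its dimension is $\Tr(E_\xi)=1$.
\end{proof}

\begin{rem}
Part (a) uses only the inclusion $L(\HH)\subset L(\GG)$. For groups, taking $z$ to be multiplication by $s\mapsto\beta(s^{-1})$ turns its last formula into the integral of Theorem~\ref{B}. For a compact quantum group with its Haar state and the trivial subgroup, part (c) says $\Tr(D^{-1})=1$, which is the familiar normalization in the Schur orthogonality relations.\hfill$\blacksquare$
\end{rem}

\end{document}
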